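\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\slice}{\mathrm{sl}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\Pre}{\mathcal P}

\begin{document}

\title{The complex volume of $\SL(n,\C)$-representations via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

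\begin{abstract}
Garoufalidis, Thurston and Zickert proved that a Ptolemy assignment on a
triangulated $3$-manifold determines a boundary-unipotent representation in
$\SL(n,\C)$ and an element of the extended Bloch group, that this element depends
only on the representation, and that its regulator computes the complex volume.
We give a short proof. The dilogarithm formula is obtained from the Chern--Simons
integral by applying Stokes' theorem three times on the dual cells of the
triangulation. The argument treats all $n$ at once, with or without boundary. It
uses neither homological stability, nor algebraic $K$-theory, nor the case $n=2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed, oriented $3$-manifold. The flat bundle of a representation
$\rho\colon\pi_1(M)\to\SL(n,\C)$ can be trivialized, and if $A$ is the resulting
connection form, the Cheeger--Chern--Simons invariant~\cite{CheegerSimons,ChernSimons}
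\begin{equation}\label{CS}
\widehat c(\rho)=\frac12\int_M\Tr\Big(A\wedge dA+\frac23A\wedge A\wedge A\Big)
\in\C/4\pi^2\Z
\end{equation}
is independent of the trivialization. Writing $\widehat c(\rho)=i\Vol_\C(\rho)$
defines the \emph{complex volume} of $\rho$. Garoufalidis, Thurston and
Zickert~\cite{GTZ} expressed it as a sum of dilogarithms of \emph{Ptolemy
coordinates}, which are determinants formed from flags placed at the vertices of a
triangulation. Their theorem also covers manifolds with boundary.

Their proof identifies two homomorphisms on the third homology of the discrete group
$\SL(n,\C)$, by reducing to $n=2$ with the help of theorems of Suslin and Sah. In
this paper we evaluate the integral instead. The idea is to regard the
trivialization as one more flag, which moves. The moving flag together with one
fixed flag gives a primitive of the integrand of \eqref{CS}. With two fixed flags
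it gives a $1$-form, and with three a sum of dilogarithms. Stokes' theorem passes
from each of these to the next, and the five term relation then removes the moving
flag. The only new calculation is the trace of a product of two matrices of rank one.

\subsection{Statement of the results}

Throughout, $n\geq2$, $G=\SL(n,\C)$, and $N\subset G$ is the group of unipotent upper
triangular matrices. Let $M$ be a compact, connected, oriented $3$-manifold, possibly
with boundary, and put $\Gamma=\pi_1(M)$. A representation $\Gamma\to G$ is
\emph{boundary-unipotent} if it maps each peripheral subgroup into a conjugate of $N$.
The integral \eqref{CS} extends to such representations
(Definition~\ref{volumedef}).

Let $K$ be a triangulation of the space obtained by collapsing each component of
$\partial M$ to a vertex. As in \cite{GTZ}, $K$ is made of $3$-simplices $\Delta_i$
with ordered vertices, whose faces are glued in pairs by order preserving maps. The
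sign $\epsilon_i=\pm1$ compares the ordering of $\Delta_i$ with the orientation
of $M$.

Let $\Delta^k_n(\Z)$ be the set of $t\in\Z_{\geq0}^{k+1}$ whose coordinate sum $|t|$
is $n$. We view it as a set of points of an ordered $k$-simplex $\Delta^k_n$ with
vertices $ne_0,\dots,ne_k$. For $\alpha\in\Delta^k_{n-2}(\Z)$ we write
$\alpha_{ij}=\alpha+e_i+e_j$.

\begin{definition}
A \emph{Ptolemy assignment} on $\Delta^3_n$ consists of numbers $c_t\in\C^*$, for the
non-vertex points $t\in\Delta^3_n(\Z)$, such that
\begin{equation}\label{ptolemy}
c_{\alpha_{03}}c_{\alpha_{12}}+c_{\alpha_{01}}c_{\alpha_{23}}
=c_{\alpha_{02}}c_{\alpha_{13}}\qquad\text{for all }\alpha\in\Delta^3_{n-2}(\Z).
\end{equation}
The \emph{Ptolemy variety} $P_n(K)$ is the set of families $c=(c^i)$ of Ptolemy
assignments on the simplices $\Delta_i$ that agree at identified points.
\end{definition}

Given $c\in P_n(K)$, choose logarithms $x^i_t$ of the $c^i_t$ that agree at identified
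points, and put
\begin{equation}\label{lambdac}
\lambda(c)=\sum_i\epsilon_i\sum_{\alpha\in\Delta^3_{n-2}(\Z)}
\big(x^i_{\alpha_{03}}+x^i_{\alpha_{12}}-x^i_{\alpha_{02}}-x^i_{\alpha_{13}},\;
x^i_{\alpha_{01}}+x^i_{\alpha_{23}}-x^i_{\alpha_{02}}-x^i_{\alpha_{13}}\big).
\end{equation}
This is an element of the extended pre-Bloch group $\widehat\Pre(\C)$. That group,
its subgroup $\widehat\B(\C)$ and the regulator $R$ are recalled in
Section~\ref{sec.bloch}. The following is the main theorem of \cite{GTZ}
(Theorem~1.3 there).

\begin{theorem}[Proof in Section~\ref{sub.proof}]\label{main}\leavevmode
\begin{enumerate}[(i)]
\item Each $c\in P_n(K)$ determines a boundary-unipotent representation
$\rho(c)\colon\Gamma\to G$, uniquely up to conjugation.
\item The element $\lambda(c)$ lies in $\widehat\B(\C)$, and
$R(\lambda(c))=i\Vol_\C(\rho(c))$ in $\C/4\pi^2\Z$.
\item The element $\lambda(c)$ depends only on the conjugacy class of $\rho(c)$. In
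particular, it does not depend on the logarithms or on the triangulation.
\item After one barycentric subdivision of $K$, every boundary-unipotent
representation is conjugate to some $\rho(c)$.
\end{enumerate}
\end{theorem}

The cocycle formula \cite[Theorem~1.5]{GTZ}, from which (ii) was originally deduced,
now becomes a consequence.

\begin{corollary}[Proof in Section~\ref{sub.proof}]\label{cocycle}
The Ptolemy coordinates of generic quadruples in $G$ induce a homomorphism
$\lambda\colon H_3(G;\Z)\to\widehat\B(\C)$, where $G$ is discrete, and $R\circ\lambda$
is the Cheeger--Chern--Simons class.
\end{corollary}

We do not discuss the variant for $\SL(n,\C)/\{\pm I\}$ or the other results of
\cite{GTZ}.

\subsection{Earlier work}

For $n=2$ the dilogarithm formula was developed by Neumann~\cite{Neumann},
Dupont--Zickert~\cite{DZ}, Goette--Zickert~\cite{GZ} and Zickert~\cite{Z1}. The proof
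for general $n$ in \cite{GTZ} uses this case, the compatibility of $\lambda$ with
stabilization, the results of Suslin~\cite{Suslin} and Sah~\cite{Sah} on $H_3(G;\Z)$,
and a computation on the $3$-torus. It also contains a case analysis for changes of
logarithm and explicit factorizations of unipotent matrices. None of these is needed
here. Apart from textbook material, we quote only three elementary properties of the
Bloch groups, stated as (B1)--(B3) in Section~\ref{sec.bloch}. They involve no
manifolds or representations.

The closest predecessors of our method are the papers of March\'e~\cite{Marche} and
Freed--Neitzke~\cite{FN}, which derive dilogarithm formulas for $n=2$ from
Chern--Simons theory without group homology. We know of no such derivation for $n>2$.
Descending from a $3$-form through the cells of a decomposition is a standard device;
see Bott--Shulman--Stasheff~\cite{BSS}, Gaw\k{e}dzki~\cite{Gawedzki} and
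Brylinski--McLaughlin~\cite{BM}. The $2$-form in our descent is closely related to
the forms expressed in cluster coordinates by Fock--Goncharov~\cite{FG},
Bertola--Korotkin~\cite{BK} and Goncharov--Kislinskyi~\cite{GK}.

The algebraic ingredients are known, and we reprove them in the form we need. The
coordinates come from \cite{FG}. The induction in Lemma~\ref{reconstruct}(iii), the
subdivision argument in Proposition~\ref{onto}, and Lemma~\ref{chain} follow
\cite{GTZ}; the last has its roots in Goncharov~\cite{Goncharov} and
Zickert~\cite{Z2}. The cocycle on non-generic flags in Section~\ref{sec.indep} is that
of Bucher--Burger--Iozzi~\cite{BBI}, with the pre-Bloch group in place of real
volumes. We shorten their verification by a duality argument.

\subsection{Overview of the paper}

Sections~\ref{sec.CS} and \ref{sec.bloch} define the complex volume and the Bloch
groups. Section~\ref{sec.flags} recovers the representation from its coordinates, and
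Section~\ref{sec.flat} shows that $\lambda(c)\in\widehat\B(\C)$. The core of the paper
consists of Sections~\ref{sec.descent} and \ref{sec.formula}, where the integral is
computed. Section~\ref{sec.indep} shows that $\lambda(c)$ depends only on the
representation and completes the proofs.

\section{The Chern--Simons integral}\label{sec.CS}

All maps are understood to be piecewise smooth. For $\GL(n,\C)$-valued functions $g$
and $h$ on a manifold, put
\begin{equation}
a_g=dg\,g^{-1},\qquad \sigma(g)=-\tfrac16\Tr(a_g^3),\qquad
\langle g,h\rangle=\tfrac12\big(\Tr(a_g\wedge a_h)-\Tr a_g\wedge\Tr a_h\big).
\end{equation}
The matrix of $1$-forms $a_g$ is characterized by $a_gv=dv$ for each column $v$ of
$g$, so it is unaffected by constant column operations. Its trace is $d\log\det g$.
The pairing is antisymmetric. Both $\sigma$ and the pairing are unchanged when their
arguments are multiplied on the left by the same constant matrix.

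Since $da_g=a_g\wedge a_g$ and $a_{g^{-1}h}=g^{-1}(a_h-a_g)g$, expanding the cube
gives the identity of Polyakov and Wiegmann~\cite{PW}:
\begin{equation}\label{PW}
\sigma(h)-\sigma(g)-d\langle g,h\rangle
=-\tfrac16\Tr\big((a_h-a_g)^3\big)=\sigma(g^{-1}h).
\end{equation}
Recall that $G$ is $2$-connected and that the periods of $\sigma$ on $G$ lie in
$4\pi^2\Z$.

A \emph{decoration} of $\rho\colon\Gamma\to G$ is a $\rho$-equivariant assignment of a
coset in $G/N$ to each boundary component of the universal cover $\widetilde M$.
Decorations exist exactly when $\rho$ is boundary-unipotent. Call a
$\rho$-equivariant map $f\colon\widetilde M\to G$ \emph{admissible} if it takes each
boundary component into a single coset. Every decoration is induced by such a map:
$f$ can be chosen on the boundary because $N$ is contractible, and extended because
$G$ is $2$-connected. The form $\sigma(f)$ descends to $M$.

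\begin{lemma}\label{welldefined}
Modulo $4\pi^2$, the integral $\int_M\sigma(f)$ is the same for all admissible $f$.
\end{lemma}

\begin{proof}
If $f$ and $f'$ are admissible, then $k=f^{-1}f'$ descends to $M$, and \eqref{PW} gives
\begin{equation}\label{difference}
\int_M\sigma(f')-\int_M\sigma(f)=\int_M\sigma(k)+\int_{\partial M}\langle f,f'\rangle.
\end{equation}
Suppose first that $f$ and $f'$ induce the same decoration. On each boundary
component, $a_f$ and $a_{f'}$ are then strictly triangular in a common basis, so the
last term vanishes. Moreover, $k(\partial M)$ bounds a chain in $N$, where
$\sigma=0$, so $\int_M\sigma(k)$ is a period.

It remains to compare two decorations, using any convenient $f$ and $f'$. Take one
component $S$ of $\partial\widetilde M$ from each $\Gamma$-orbit, and let $gN$ and
$g'N$ be its cosets. The group $U=gNg^{-1}\cap g'Ng'^{-1}$ contains $\rho(\Stab S)$.
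It is an affine space of matrices, so there is a $\Stab S$-equivariant map
$y\colon S\to U$. Put $f=yg$ and $f'=yg'$ on $S$, and extend. On the boundary,
$a_f=a_{f'}$ and $k$ is locally constant. Again the last term of \eqref{difference}
vanishes and $\int_M\sigma(k)$ is a period.
\end{proof}

\begin{definition}\label{volumedef}
The \emph{complex volume} of a boundary-unipotent representation $\rho$ is given by
$i\Vol_\C(\rho)=\int_M\sigma(f)\in\C/4\pi^2\Z$, for any admissible $f$.
\end{definition}

This is invariant under conjugation of $\rho$. It is also unchanged by removing a
ball from $M$, since $f$ may be taken constant on each lift of the ball.

\begin{remark}
For closed $M$, the definition is \eqref{CS} with $A=f^{-1}df$, because
$dA=-A\wedge A$. For $\partial M\neq\emptyset$, the authors of \cite{GTZ} take
$R\circ\lambda$ as the \emph{definition} of the extension of $\widehat c$.
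Theorem~\ref{main}(ii) therefore also shows that their invariant is the integral above.
\end{remark}

\section{The extended Bloch group}\label{sec.bloch}

Our conventions are those of \cite{GTZ,Z2}. A \emph{flattening} is a pair
$(u,w)\in\C^2$ with $e^u+e^w=1$. The group $\widehat\Pre(\C)$ is generated by the
flattenings, subject to the relation $\sum_{i=0}^4(-1)^i(u_i,w_i)=0$ whenever
\begin{equation}\label{five}
u_2=u_1-u_0,\quad u_4=w_0-w_1,\quad u_3=u_2+u_4,\quad w_3=w_2-w_1,\quad w_4=w_3+u_0.
\end{equation}
The \emph{extended Bloch group} $\widehat\B(\C)$ is the kernel of
$\widehat\nu\colon\widehat\Pre(\C)\to\wedge^2_\Z\C$, $(u,w)\mapsto u\wedge w$.

The pre-Bloch group $\Pre(\C)$ is generated by symbols $[z]$, $z\in\C\setminus\{0,1\}$,
subject to the five term relation among the cross-ratios of five distinct points of
$\C P^1$. The assignment $(u,w)\mapsto[e^u]$ defines a homomorphism
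$\pi\colon\widehat\Pre(\C)\to\Pre(\C)$. Finally, with $z=e^u$, put
\[
R(u,w)=\Li_2(z)+u\log(1-z)-\tfrac12uw-\tfrac{\pi^2}{6}\in\C/4\pi^2\Z.
\]
We use the following facts.
\begin{enumerate}
\item[(B1)] The function $R$ is holomorphic on the curve of flattenings and induces a
homomorphism $\widehat\Pre(\C)\to\C/4\pi^2\Z$ \cite[Lemma~2.2]{GZ}.
\item[(B2)] This homomorphism is injective on the kernel of $\pi$
\cite[Theorem~3.12]{GZ}; see also \cite[Theorem~3.13 and Remark~3.15]{Z2}.
\item[(B3)] In $\Pre(\C)$ one has $[z]=-[1/z]=-[1-z]$ \cite{DS}. Equivalently, the class
of the cross-ratio of four points is alternating in the points.
\end{enumerate}
Differentiating the formula for $R$ gives
\begin{equation}\label{dR}
dR=\tfrac12(u\,dw-w\,du).
\end{equation}

\section{Decorations and Ptolemy coordinates}\label{sec.flags}

We call the elements of $G/N$ \emph{flags}. Let $F=(F_0,\dots,F_k)$ be a tuple of
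flags, $F_i=g_iN$. For $t\in\{0,\dots,n\}^{k+1}$, let $g^t$ be the matrix that lists
the first $t_0$ columns of $g_0$, then the first $t_1$ columns of $g_1$, and so on. Let
$F^t$ be its column span. The \emph{Ptolemy coordinates} of $F$ are the numbers
$c_t=\det g^t$ for $|t|=n$. They depend only on the $G$-orbit of $F$, and equal $1$ at
the vertices. The tuple is \emph{generic} if none of them vanishes. In that case
$\dim F^t=|t|$ whenever $|t|\leq n$.

Let $|\alpha|=n-2$, and let $v_i$ be column $\alpha_i+1$ of $g_i$. Reordering columns
gives, for $i<j$,
\begin{equation}\label{plucker}
c_{\alpha_{ij}}=s_is_j\det(g^\alpha,v_i,v_j),\qquad
s_i=(-1)^{\alpha_{i+1}+\dots+\alpha_k}.
\end{equation}
By the Pl\"ucker relation, the coordinates of any tuple therefore satisfy
\eqref{ptolemy}, with any four increasing indices in place of $0,1,2,3$.

We shall use Gaussian elimination in the following form. The pair $(N,hN)$ is generic,
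that is, the lower left corner minors of $h$ are non-zero, if and only if
\begin{equation}\label{gauss}
h=yqy',\qquad y,y'\in N,\quad q\text{ antidiagonal}.
\end{equation}
The factors are unique and smooth in $h$. The non-zero entry in column $j$ of $q$ is
$\pm c_{(n-j,j)}/c_{(n-j+1,j-1)}$, with a sign depending only on $j$.

\begin{lemma}\label{reconstruct}\leavevmode
\begin{enumerate}[(i)]
\item Any non-zero numbers $c_{(n-j,j)}$, $0<j<n$, are the coordinates of a generic
pair, and two such pairs differ by a unique element of $G$.
\item For a fixed generic pair $(F_0,F_1)$, the coordinates $c_t$ with $0<t_2<n$ map
the set of $F_2$ for which $(F_0,F_1,F_2)$ is generic diffeomorphically onto a product
of copies of $\C^*$.
\item Every Ptolemy assignment on $\Delta^3_n$ comes from a generic quadruple, and two
such quadruples differ by a unique element of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
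By \eqref{gauss}, a generic pair is uniquely of the form $g\cdot(N,qN)$. This gives (i).

For (ii), we find the columns $v_1,\dots,v_n$ of $g_2$ in turn. Suppose
$v_1,\dots,v_{l-1}$ have been found. The coordinates $c_{(i,n-l-i,l)}$,
$0\leq i\leq n-l$, are linear functions of
$v_l\in\C^n/\mathrm{span}(v_1,\dots,v_{l-1})$. The first $n-l+1$ columns of $g_0$ form a
basis of this quotient. The $i$th function vanishes on the first $i$ basis vectors and
has the value $\pm c_{(i+1,n-l-i,l-1)}\neq0$ on the next. So the system is triangular,
and it determines $v_l$ uniquely and smoothly modulo the previous columns. For $l=n$ the
prescribed value is $\det g_2=1$.

For (iii), parts (i) and (ii) give a quadruple that has the prescribed coordinates on
the faces $t_2=0$ and $t_3=0$, unique up to a unique element of $G$. Any other point is
of the form $t=\alpha_{23}$. Since $c_{\alpha_{01}}\neq0$, relation \eqref{ptolemy}
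expresses $c_t$ in terms of coordinates with smaller $t_2+t_3$. By induction, all
coordinates are as prescribed.
\end{proof}

From now on we remove a ball from $M$ around each interior vertex of $K$, so that $M$
is the union of the truncated simplices. Let $L$ be $\widetilde M$ with a cone attached
to each boundary component. The space $L$ is unaffected by the removal of balls, and $K$
lifts to a triangulation of it. A decoration is now an equivariant assignment of a flag
$F_p$ to each vertex $p$ of $L$. We write $F(s)$ for the tuple of flags of a simplex
$s$, and call the decoration \emph{generic} if every $F(s)$ is generic. The coordinates
of a generic decoration form a point of $P_n(K)$.

\begin{proposition}\label{rep}
Every $c\in P_n(K)$ comes from a generically decorated boundary-unipotent
representation, which is unique up to conjugation.
\end{proposition}

\begin{proof}
Choose a quadruple realizing $c$ on one $3$-simplex of $L$. By
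Lemma~\ref{reconstruct}, it extends uniquely across a face to the next simplex. Going
around an edge does not change the two flags on that edge, so by
Lemma~\ref{reconstruct}(i) it returns the quadruple we started with. Since
$\widetilde M$ is simply connected, we obtain flags $F_p$ at all vertices of $L$ that
realize $c$, and they are unique up to a unique element of $G$. For $\gamma\in\Gamma$,
the flags $F_{\gamma p}$ also realize $c$. Hence $F_{\gamma p}=\rho(\gamma)F_p$ for a
unique $\rho(\gamma)\in G$, and $\rho$ is a representation decorated by the $F_p$.
\end{proof}

\begin{proposition}\label{onto}
After one barycentric subdivision, every boundary-unipotent representation has a
generic decoration.
\end{proposition}

\begin{proof}
Fix a decoration at the old vertices. The new vertices have trivial stabilizers, so
their flags may be chosen freely, one for each orbit. These choices form an irreducible
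variety. Each $3$-simplex has one old vertex and three new vertices in distinct orbits,
so none of its coordinates vanishes identically on this variety. A general choice makes
all of the finitely many coordinates non-zero.
\end{proof}

\section{The flattenings of a Ptolemy assignment}\label{sec.flat}

For a labelling $y=(y_{ij})$ of the edges of an ordered triangle, respectively
$3$-simplex, by complex numbers, put
\begin{align*}
\mu(y)&=y_{12}\wedge y_{02}+y_{02}\wedge y_{01}+y_{01}\wedge y_{12},\\
\lambda(y)&=(y_{03}+y_{12}-y_{02}-y_{13},\;y_{01}+y_{23}-y_{02}-y_{13}).
\end{align*}
A \emph{lift} $x$ of a generic $(k+1)$-tuple is a choice of logarithms $x_t$ of its
non-vertex coordinates. Each $\alpha\in\Delta^k_{n-2}(\Z)$ gives an edge labelling
$x^\alpha=(x_{\alpha_{ij}})$ of the $k$-simplex. For $k=2$ and $k=3$, respectively, put
\[
\mu(x)=\sum_\alpha\mu(x^\alpha),\qquad \lambda(x)=\sum_\alpha\lambda(x^\alpha).
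\]
Each $\lambda(x^\alpha)$ is a flattening by \eqref{ptolemy}, and \eqref{lambdac} reads
$\lambda(c)=\sum_i\epsilon_i\lambda(x^i)$. We write $\partial_i$ for restriction to the
face opposite vertex $i$, and $\delta\varphi=\sum_i(-1)^i\varphi\circ\partial_i$.

\begin{lemma}\label{chain}
Let $x$ be a lift of a generic $(k+1)$-tuple.
\begin{enumerate}[(i)]
\item If $k=3$, then $\widehat\nu(\lambda(x))=\delta\mu(x)$. The same holds with any
alternating biadditive pairing in place of $\wedge$.
\item If $k=4$, then $\delta\lambda(x)=0$ in $\widehat\Pre(\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be $\mu$ or $\lambda$. The terms $\varphi(\partial_ix^\alpha)$ with
$\alpha_i=0$ add up to $\varphi(\partial_ix)$. In the other terms, $\alpha=\beta+e_i$
with $|\beta|=n-3$. Thus
\begin{equation}\label{split}
\delta\varphi(x)=\sum_{|\alpha|=n-2}\delta\varphi(x^\alpha)
-\sum_{|\beta|=n-3}\ \sum_i(-1)^i\varphi(\partial_ix^{\beta+e_i}).
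\end{equation}

(i) For an edge labelling $y$, let $A=y_{01}+y_{23}$, $B=y_{02}+y_{13}$ and
$C=y_{03}+y_{12}$. Then
\[
\widehat\nu(\lambda(y))=(C-B)\wedge(A-B)=A\wedge B+B\wedge C+C\wedge A,
\]
and the twelve terms on the right are those of $\delta\mu(y)$. So the first sum in
\eqref{split} is $\widehat\nu(\lambda(x))$. Now fix $\beta$ and put
$z_j=x_{\beta+(1,1,1,1)-e_j}$. Then
$\mu(\partial_ix^{\beta+e_i})=z_j\wedge z_l+z_l\wedge z_m+z_m\wedge z_j$, where $j<l<m$
are the indices other than $i$. The alternating sum of these four expressions is zero.

(ii) Let $y$ be any edge labelling of the $4$-simplex, and abbreviate $y_{ij}$ to $ij$.
The pairs $(u_i,w_i)=\lambda(\partial_iy)$ are
\[
\begin{aligned}
u_0&=14+23-13-24,&\qquad w_0&=12+34-13-24,\\
u_1&=04+23-03-24,& w_1&=02+34-03-24,\\
u_2&=04+13-03-14,& w_2&=01+34-03-14,\\
u_3&=04+12-02-14,& w_3&=01+24-02-14,\\
u_4&=03+12-02-13,& w_4&=01+23-02-13,
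\end{aligned}
\]
and they satisfy \eqref{five}. Hence $\delta\lambda(x^\alpha)=0$. Now fix $\beta$ and put
$z_{lm}=x_{\beta+(1,1,1,1,1)-e_l-e_m}$. The labelling $\partial_ix^{\beta+e_i}$ is
obtained from $\partial_iz$ by exchanging opposite edges, which does not affect
$\lambda$. So the inner sum in \eqref{split} is $\delta\lambda(z)=0$.
\end{proof}

\begin{corollary}\label{inB}
For every $c\in P_n(K)$, the element $\lambda(c)$ lies in $\widehat\B(\C)$.
\end{corollary}

\begin{proof}
We have $\widehat\nu(\lambda(c))=\sum_i\epsilon_i\delta\mu(x^i)$, and the faces cancel
in pairs.
\end{proof}

\section{From the Chern--Simons form to the dilogarithm}\label{sec.descent}

Let $f$ be a $G$-valued function on a manifold, and let $F_0,\dots,F_k$ be constant
flags such that $(F_0,\dots,F_k,fN)$ is everywhere generic. For $k\geq1$, assume that a
continuous lift $x$ of this tuple is given. We define a $(2-k)$-form for $k=0,1,2$.

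For $k=0$, the matrices $g^{(n-j,j)}$ of the pair $(F_0,fN)$ pass from a constant matrix
to $f$ by exchanging one column at a time. Put
\[
\eta(F_0)=\sum_{j=0}^{n-1}\big\langle g^{(n-j,j)},\,g^{(n-j-1,j+1)}\big\rangle .
\]
Another representative of $F_0$ changes these matrices by constant column operations,
and gives the same form. For $k=1$, let $\theta(F_0,F_1)$ be the $1$-form obtained from
$\mu(x)$ by replacing each term $y\wedge z$ by $\frac12(y\,dz-z\,dy)$. For $k=2$, let
$r(F_0,F_1,F_2)=R(\lambda(x))$, a function with values in $\C/4\pi^2\Z$. All three are
unchanged if $f$ and the $F_i$ are multiplied by the same constant element of $G$.

In the next statement $\delta$ is the alternating sum over omissions of one
\emph{constant} flag, and lifts of subtuples are obtained by restriction.

\begin{proposition}\label{descent}
For $k=0,1,2,3$, respectively,
\[
d\eta=\sigma(f),\qquad \delta\eta=-d\theta,\qquad \delta\theta=dr,\qquad
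\delta r=-R(\lambda(x')),
\]
where $x'$ is the lift of $(F_0,\dots,F_3)$.
\end{proposition}

\begin{proof}
The last identity is Lemma~\ref{chain}(ii) together with (B1). The third follows from
Lemma~\ref{chain}(i) and \eqref{dR}, since the logarithms on the face $(F_0,F_1,F_2)$ are
locally constant.

The first two rest on a remark about matrices of rank one. Let $D=\omega\xi$ and
$D'=\omega'\xi'$, where $\omega,\omega'$ are columns of $1$-forms and $\xi,\xi'$ are rows
of functions. Then $\Tr D=\xi\omega$, $\Tr(D^3)=(\xi\omega)^3=0$ and
$\Tr(D\wedge D')=\xi'\omega\wedge\xi\omega'$. In particular,
\begin{equation}\label{rankone}
\Tr(D\wedge D')=
\begin{cases}
\phantom{-}\Tr D\wedge\Tr D'&\text{if }\xi=\xi',\\
-\Tr D\wedge\Tr D'&\text{if }\omega=\omega'.
\end{cases}
\end{equation}

If $g$ and $h$ have $n-1$ columns in common, then $a_h-a_g$ kills those columns. It is
therefore of the form $\omega\xi$, where $\xi$ defines their span, and \eqref{PW} gives
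$d\langle g,h\rangle=\sigma(h)-\sigma(g)$. So $d\eta$ telescopes to $\sigma(f)$.

For the second identity, consider the matrices $g^t$, $t\in\Delta^2_n(\Z)$, of the triple
$(F_0,F_1,fN)$. Sum $\langle g^t,g^{t'}\rangle$ over the unit steps $t\to t'$ of the
oriented boundary of $\Delta^2_n$. The side $t_2=0$ contributes nothing, so the result is
$\eta(F_1)-\eta(F_0)=\delta\eta$. By antisymmetry, this is also the sum, over the $n^2$
positively oriented unit triangles $(t,t',t'')$ that tile $\Delta^2_n$, of
\begin{equation}\label{area}
\langle g^t,g^{t'}\rangle+\langle g^{t'},g^{t''}\rangle+\langle g^{t''},g^t\rangle
=\tfrac12\big(\Tr(D\wedge D')-\Tr D\wedge\Tr D'\big),
\end{equation}
where $D=a_{g^{t'}}-a_{g^t}$ and $D'=a_{g^{t''}}-a_{g^t}$. There are two kinds of
triangles.

An upright triangle is $(\gamma+e_0,\gamma+e_1,\gamma+e_2)$ with $|\gamma|=n-1$. Its three
matrices share $n-1$ columns. So we may take $\xi=\xi'$, and \eqref{area} vanishes.

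An inverted triangle is $(\alpha_{12},\alpha_{02},\alpha_{01})$ with $|\alpha|=n-2$. Its
three matrices each omit one vector from a common list of $n+1$ vectors $v_l$. Let
$\sum_l\kappa_lv_l=0$ be the linear relation given by Cramer's rule, and put
$\omega=\sum_l\kappa_l\,dv_l$. If $g$ is the matrix omitting $v_m$, then $\kappa_m\neq0$ and
\[
a_gv_l=dv_l\quad(l\neq m),\qquad a_gv_m=dv_m-\omega/\kappa_m .
\]
Hence $D$ and $D'$ take every $v_l$ to a multiple of $\omega$, so we may take
$\omega=\omega'$ in \eqref{rankone}. Since $\Tr a_{g^t}=dx_t$, the expression
\eqref{area} equals
\begin{multline*}
-(dx_{\alpha_{02}}-dx_{\alpha_{12}})\wedge(dx_{\alpha_{01}}-dx_{\alpha_{12}})\\
=-\big(dx_{\alpha_{12}}\wedge dx_{\alpha_{02}}+dx_{\alpha_{02}}\wedge dx_{\alpha_{01}}
+dx_{\alpha_{01}}\wedge dx_{\alpha_{12}}\big).
\end{multline*}
The sum over $\alpha$ is $-d\theta$.
\end{proof}

\section{The formula for the complex volume}\label{sec.formula}

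Fix $c\in P_n(K)$, a choice $x$ of logarithms on $K$, and the decorated representation
$\rho$ given by Proposition~\ref{rep}. By genericity, each simplex $s$ of $L$ has
distinct vertices. Let $s^*\subset\widetilde M$ be its dual cell. This is a point, an arc
or a polygon when $s$ has dimension $3$, $2$ or $1$, and $\Gamma$ permutes these cells
freely. For a vertex $p$, the ``cell'' $p^*$ is a collar of the corresponding component
of $\partial\widetilde M$. Its inner boundary is the union of the polygons dual to the
edges at $p$. Fix an antidiagonal matrix $q_0\in G$.

\begin{lemma}\label{section}
There is a $\rho$-equivariant map $f\colon\widetilde M\to G$ with the following
properties.
\begin{enumerate}[(a)]
\item For each simplex $s$, the tuple $(F(s),fN)$ is generic on $s^*$.
\item For $\dim s\geq1$, this tuple has a continuous lift on $s^*$ that extends the lift
$x$ of $F(s)$. The lifts are $\Gamma$-invariant and compatible with passing to faces
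of $s$.
\item On the component of $\partial\widetilde M$ at $p$, the map $f$ has values in
$F_pq_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat one dual cell in each orbit, in order of increasing dimension, and extend
equivariantly. At a point, choose a general $f\in G$ and any logarithms of the new
coordinates.

\emph{Arcs.} Let $F(s)=(F_0,F_1,F_2)$. The set of $f\in G$ satisfying (a) is Zariski
open, hence connected, so the given end values can be joined in it. To arrive at the
given logarithms, we insert loops along which one coordinate $c_t$, $0<t_3<n$, winds once
around $0$ and the others have winding number zero. Such loops exist for the following
reason. As a polynomial in an arbitrary $n\times n$ matrix $f$, the coordinate $c_t$ is,
up to a constant, the determinant of the first $t_3$ columns modulo $F^{(t_0,t_1,t_2)}$.
It is therefore irreducible. By genericity these subspaces are distinct, so no two of the
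polynomials $c_t$ and $\det f$ are proportional. Take a small circle around a general
point of $\{c_t=0\}$, and divide the last column by $\det f$. This moves the circle into
$G$ without changing the coordinates.

\emph{Polygons.} The logarithms of the coordinates of $(F_0,F_1,fN)$ are given on the
boundary of the polygon. Extend the non-constant ones to the interior arbitrarily. By
Lemma~\ref{reconstruct}(ii) this extends $fN$, and $f$ extends as well because the fibers
of $G\to G/N$ are contractible.

\emph{Collars.} By \eqref{gauss}, on the inner boundary of $p^*$ we can write uniquely
$f=hq_0b$, with $h\in F_p$ and $b$ upper triangular. By uniqueness, $b$ is invariant under
$\Stab p$. Its diagonal entries are constant multiples of ratios of coordinates of
$(F_p,fN)$, so by (b) they have continuous invariant logarithms. Hence $b$ can be deformed
invariantly to the identity through upper triangular matrices $b_\tau\in G$. Define
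$f=hq_0b_\tau$ on the collar.
\end{proof}

\begin{theorem}\label{formula}
For any choice of logarithms, $R(\lambda(c))=i\Vol_\C(\rho)$.
\end{theorem}

\begin{proof}
Let $f$ be as in Lemma~\ref{section}. The map $fq_0^{-1}$ is admissible, and
$\sigma(fq_0^{-1})=\sigma(f)$, so $i\Vol_\C(\rho)=\int_M\sigma(f)$. By (a) and (b), the
forms $\eta$, $\theta$ and $r$ are defined on the collars, polygons and arcs,
respectively, and they descend to $M$.

The form $\eta(F_p)$ vanishes on the component of $\partial\widetilde M$ at $p$. To see
this, we may assume $F_p=N$, so that $f=yq_0$ with $y$ in $N$. Up to constant column
operations, $g^{(n-j,j)}$ consists of the first $n-j$ columns of the identity and the last
$j$ columns of $y$. This matrix lies in $N$, and the pairing vanishes on $N$-valued
functions.

For a $k$-simplex $s$, orient $s^*$ so that the orientation of $s$ followed by that of
$s^*$ is $(-1)^{k(k+1)/2}$ times the orientation of $M$. If $s$ is the $i$th face of a
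$(k+1)$-simplex, then the dual of that simplex occurs in $\partial s^*$ with sign
$(-1)^i$. The point dual to $\Delta_i$ has sign $\epsilon_i$. Stokes' theorem thus turns a
sum of integrals of $d\varphi$ over the duals of the $k$-simplices into the sum of the
integrals of $\delta\varphi$ over the duals of the $(k+1)$-simplices. For $k=0$ there is
also an integral over $\partial M$, which we have just seen to vanish. Summing over the
simplices of $K$ and using Proposition~\ref{descent}, we get
\begin{align*}
\int_M\sigma(f)=\sum_{\dim s=0}\int_{s^*}d\eta
&=\sum_{\dim s=1}\int_{s^*}\delta\eta=-\sum_{\dim s=1}\int_{s^*}d\theta\\
&=-\sum_{\dim s=2}\int_{s^*}\delta\theta=-\sum_{\dim s=2}\int_{s^*}dr\\
&=-\sum_i\epsilon_i\,\delta r(\Delta_i)=\sum_i\epsilon_iR(\lambda(x^i))
\end{align*}
modulo $4\pi^2$.
\end{proof}

\section{Independence of the decoration}\label{sec.indep}

In view of (B2) and Theorem~\ref{formula}, it suffices to study $\pi(\lambda(c))$ in the
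ordinary pre-Bloch group. There the cocycle extends to all quadruples of flags, generic or
not, which makes independence a formal matter.

\subsection{Non-generic flags}

For a subspace $W\subset\C^4$, define $[W]\in\Pre(\C)$ as follows. If $\dim W=2$ and the
Pl\"ucker coordinates $m_{ij}$ of $W$ are all non-zero, then
$[W]=[m_{03}m_{12}/(m_{02}m_{13})]$. Otherwise $[W]=0$. Let $\perp$ denote the complement
for the standard bilinear form. For a plane, passing to $W^\perp$ exchanges complementary
Pl\"ucker coordinates up to sign, and preserves the ratio above. Hence $[W^\perp]=[W]$.

For $W\subset\C^5$, let $\pr_iW\subset\C^4$ be the projection forgetting coordinate $i$, and
let $\slice_iW\subset\C^4$ be the slice where that coordinate is zero.

\begin{lemma}\label{subspace}
For every subspace $W\subset\C^5$, we have
$\sum_{i=0}^4(-1)^i\big([\pr_iW]-[\slice_iW]\big)=0$.
\end{lemma}

\begin{proof}
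Since $\perp$ exchanges projections and slices, replacing $W$ by $W^\perp$ changes only the
sign of the sum. So we may assume $\dim W\leq2$. If $\dim W\leq1$, all terms are zero. Let
$\dim W=2$. If coordinate $i$ vanishes on $W$, then $\pr_iW=\slice_iW$ and all other terms
are zero. Otherwise all slices are lines, and the coordinates define five points of the
projective line $\mathbb P(W^*)$. The term $[\pr_iW]$ is the cross-ratio of the four points
other than the $i$th, or zero if two of them coincide. If the five points are distinct, the
sum is the five term relation. If two coincide, three terms vanish and the other two cancel
by (B3).
\end{proof}

Let $F$ be any $(k+1)$-tuple of flags and let $\alpha\in\{0,\dots,n-1\}^{k+1}$. With $v_i$
denoting column $\alpha_i+1$ of $g_i$, put
\[
W_\alpha=\big\{(\xi v_0,\dots,\xi v_k)\ \big|\ \xi\in(\C^n)^*,\ \xi(F^\alpha)=0\big\}
\subset\C^{k+1}.
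\]
This depends only on the $G$-orbit of $F$. For $k=3$, define
$\overline\lambda(F)=\sum_\alpha[W_\alpha]$.

\begin{lemma}\label{strict}
We have $\delta\overline\lambda=0$ on all quintuples of flags. If $x$ is a lift of a generic
quadruple $F$, then $\overline\lambda(F)=\pi(\lambda(x))$.
\end{lemma}

\begin{proof}
Sum Lemma~\ref{subspace} over the spaces $W_\alpha$ of a quintuple. By definition,
$\slice_iW_\alpha=\pr_iW_{\alpha+e_i}$ if $\alpha_i<n-1$, and $\slice_iW_\alpha=0$ if
$\alpha_i=n-1$. So for each $i$ the sum over $\alpha_i$ telescopes. It leaves the terms
$[\pr_iW_\alpha]$ with $\alpha_i=0$, which add up to $\overline\lambda$ of the $i$th face.

For a generic quadruple, $\dim W_\alpha\geq3$ if $|\alpha|<n-2$, and $\dim W_\alpha\leq1$ if
$|\alpha|>n-2$. If $|\alpha|=n-2$, then $[W_\alpha]=\pi(\lambda(x^\alpha))$ by
\eqref{plucker}.
\end{proof}

\begin{proposition}\label{indep}
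The element $\pi(\lambda(c))\in\Pre(\C)$ depends only on $M$ and the conjugacy class of
$\rho(c)$.
\end{proposition}

\begin{proof}
Away from the cone points, $\Gamma$ acts freely on $L$. So the decoration extends to a
$\rho$-equivariant function $\Phi\colon L\to G/N$, which need not be continuous. Let $C_*$
be the complex of $\Gamma$-coinvariants of singular chains on $L$. Applying
$\overline\lambda$ to the values of $\Phi$ at the vertices of a simplex gives a $3$-cocycle
on $C_*$, by Lemma~\ref{strict}. If $\Phi'$ is any other equivariant function, the two
cocycles differ by the coboundary of the usual prism cochain
\[
(p_0,p_1,p_2)\longmapsto\sum_{j=0}^2(-1)^j\,
\overline\lambda(\Phi p_0,\dots,\Phi p_j,\Phi'p_j,\dots,\Phi'p_2).
\]
So the cohomology class depends only on $\rho$, and by $G$-invariance only on its conjugacy
class. The cones contract equivariantly to their vertices, so excision gives
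$H_3(C_*)\cong H_3(M,\partial M)$. For any triangulation, the cycle
$\sum_i\epsilon_i\Delta_i$ corresponds to the fundamental class. By Lemma~\ref{strict}, the
value of the cocycle on this cycle is $\pi(\lambda(c))$.
\end{proof}

\begin{remark}
The argument for independence in \cite[Section~7]{GTZ} compares decorations that differ, up
to conjugation in $N$, by diagonal matrices. There can be others. For example, $I+E_{12}$
and $I+E_{23}$ are conjugate in $\SL(3,\C)$, but not by an upper triangular matrix.
Lemma~\ref{welldefined} and Proposition~\ref{indep} apply to any two decorations.
\end{remark}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{cocycle}}\label{sub.proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) is Proposition~\ref{rep}, and part (iv) follows from Proposition~\ref{onto}. Part
(ii) is Corollary~\ref{inB} together with Theorem~\ref{formula}. For (iii), let $c$ and $c'$
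have conjugate representations; the triangulations and logarithms may differ. The difference
$\lambda(c)-\lambda(c')$ is killed by $\pi$, by Proposition~\ref{indep}, and by $R$, by
Theorem~\ref{formula}. It is zero by (B2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cocycle}]
The tuples $(g_0,\dots,g_k)$ in $G$ with generic flags span a free $\Z[G]$-resolution of
$\Z$, because any finite set of them can be coned off from a general element. Fix a branch
of the logarithm. By Lemma~\ref{chain}, $\lambda$ then induces a homomorphism
$H_3(G;\Z)\to\widehat\B(\C)$. Homology classes of degree $3$ are represented by closed
oriented manifolds, so every class comes from a representation $\pi_1(M)\to G$ with $M$
closed. Take a simplicial triangulation of $M$, and label the vertices of $\widetilde M$
equivariantly by general elements of $G$. This gives both a cycle representing the class and
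a Ptolemy assignment, so Theorem~\ref{formula} applies.
\end{proof}

\end{document}
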